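\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\Z}{\mathbb{Z}}

\title{Cyclic Commutator Subgroups and Hamilton Cycles:\\
 an Elementary Reduction to Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dobson, Gavlas, Morris, and Witte proved that a connected graph on at least
three vertices, other than the Petersen graph, is hamiltonian whenever it has
a transitive group of automorphisms whose commutator subgroup is a cyclic
$p$-group. We give a simpler proof. Like theirs, it starts from the earlier
theorem of Keating and Witte on Cayley graphs, but it assumes no other result
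about Hamilton cycles. The main tool is a switch along a cycle of length eight.
\end{abstract}

\section{Introduction}

Only four connected vertex-transitive graphs on three or more vertices are
known to have no Hamilton cycle. One way to rule out further examples is to
restrict the commutator subgroup~$G'$ of a transitive group~$G$ of
automorphisms. Building on work of D.~Maru\v si\v c \cite{Marusic} and
E.~Durnberger \cite{Durnberger}, K.~Keating and D.~Witte \cite{KW} settled the
case of Cayley graphs on groups~$G$ for which $G'$ is a cyclic $p$-group.
E.~Dobson, H.~Gavlas, J.~Morris, and D.~Witte then allowed arbitrary vertex
stabilizers.

\begin{thm}[Dobson--Gavlas--Morris--Witte \cite{DGMW}]\label{main}
Suppose a group $G$ of automorphisms acts transitively on the vertices of a
finite connected graph~$X$ with at least three vertices, and $G'$ is cyclic of
prime-power order. Then $X$ has a Hamilton cycle, unless it is the Petersen
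graph.
\end{thm}

The proof in \cite{DGMW} is the only one we know of. Besides the
Keating--Witte theorem, it uses a theorem of C.~C.~Chen and N.~F.~Quimpo
\cite{CQ} and four theorems of B.~Alspach
\cite[Thm.~2]{AlspachPower}, \cite[Thms.~2.4, 3.7(ii), 3.9]{AlspachLifting}.
To apply them, it passes to a minimal invariant subgraph, studies the Frattini
subgroup and the vertex stabilizers, and argues by induction on the order of
the graph.

This note deduces Theorem~\ref{main} from the Keating--Witte theorem alone,
without those steps. A shortened form of the lifting argument of \cite{DGMW}
leaves only the case in which a generator of~$G'$ moves some vertex to a
neighbor. The $G'$-orbits then carry spanning cycles, and we splice these
together by switching along $8$-cycles. Proposition~\ref{many} does this for
three or more orbits, and replaces the three theorems from
\cite{AlspachLifting}. For two orbits, four switches suffice except in three
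small graphs, one of which is the Petersen graph.

\section{Assumptions and Definitions}

\begin{assum}\label{basic}
The graph $X$ and the group $G$ satisfy the hypotheses of Theorem~\ref{main},
and $|G'|$ is a power of the prime~$p$. We write $G_x$ for the stabilizer of
a vertex~$x$.
\end{assum}

Let $H$ be a subgroup of~$G'$, and let $H^p=\{h^p:h\in H\}$. Because $G'$ is a
cyclic normal $p$-subgroup, $H$ is normal in~$G$, and every element of
$H\setminus H^p$ generates~$H$. In particular $G'\cap G_x$ is normal, so it
fixes every vertex and is trivial. Thus every $H$-orbit has $|H|$ vertices.

\begin{defn}
The \emph{quotient} $X/H$ has the $H$-orbits as vertices, two distinct orbits
being adjacent when some edge of~$X$ joins them.
\end{defn}

If two orbits are adjacent, then every vertex of one has a neighbor in the
other. Hence a path in $X/H$ lifts to a path in~$X$, and one end of the lift
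may be chosen freely in its orbit. The group $G$ acts transitively on $X/H$.
The stabilizer of~$Hx$ is $HG_x$, and
\begin{equation}\label{conj}
 HG_{gx}=g(HG_x)g^{-1}\qquad\text{for } g\in G.
\end{equation}
If $HG_x$ is independent of~$x$, then $G/HG_x$ acts regularly on $X/H$, so
$X/H$ is a connected Cayley graph on that group \cite{Sabidussi}. This happens
for $H=G'$, since a subgroup containing~$G'$ is normal. So $X/G'$ is a Cayley
graph on an abelian group.

\begin{thm}[Keating--Witte \cite{KW}]\label{KWthm}
If the commutator subgroup of a finite group is cyclic of prime-power order
(possibly trivial), then every connected Cayley graph on that group with at
least three vertices is hamiltonian.
\end{thm}

We also need two familiar facts, and include their proofs. The first is the
easy part of the Chen--Quimpo theorem \cite{CQ}. The second is a version of
the Factor Group Lemma \cite{WG}, and is used in the same way in \cite{DGMW}.

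\begin{lem}\label{abelian}
Any two adjacent vertices of a connected Cayley graph on a finite abelian
group are the ends of a Hamilton path.
\end{lem}

\begin{proof}
After a translation, the vertices are $0$ and~$t$. Let $r$ be the order
of~$t$. By induction, the quotient by $\langle t\rangle$ has a Hamilton path
(possibly a single vertex). Lift it to a path $0=y_1,\dots,y_q$. The remaining
vertices $y_i+jt$, for $1\le j<r$, form a grid. Starting at~$t$, sweep back and
forth through the lines $i=1,\dots,q$ of this grid. The sweep ends at
$y_q\pm t$, and we finish with $y_q,\dots,y_1$.
\end{proof}

\begin{lem}\label{lift}
Let $H\le G'$. Suppose $x$ has neighbors $y$ and $y'$ with $Hy=Hy'$ and
$H^py\ne H^py'$. If $X/H$ has a Hamilton path from $Hy$ to~$Hx$, then $X$ is
hamiltonian.
\end{lem}

\begin{proof}
Lift the path to a path $P$ from some $z\in Hy$ to~$x$. One of $y,y'$ lies
outside $H^pz$, so it equals $hz$ for a generator $h$ of~$H$. The paths
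$P,hP,\dots,h^{|H|-1}P$ partition $V(X)$, and the last vertex of each is
adjacent to the first vertex of the next, cyclically.
\end{proof}

\section{Preliminaries on stacks of cycles}

This section makes no use of $X$ or~$G$. Throughout it, $n\ge3$ is odd.

\begin{defn}
Let $s_1,\dots,s_m$ be units of~$\Z_n$. The \emph{stack} $S(s_1,\dots,s_m)$
has a vertex $(i,j)$ in each \emph{row} $i\in\{1,\dots,m\}$ and \emph{column}
$j\in\Z_n$. Row~$i$ is the $n$-cycle with an edge from $(i,j)$ to $(i,j+s_i)$
for each~$j$; we call this direction \emph{forward}. For $i<m$, a \emph{rung}
joins $(i,j)$ to $(i+1,j)$. If $e$ is a row edge, then $e^-$ and $e^+$ are its
tail and head, and $e+t$ is its translate by $t$ columns.
\end{defn}

The directions are only for reference; cycles may use edges either way. The
next construction is the ``billiard strategy'' of P.~Hell, H.~Nishiyama, and
L.~Stacho \cite{HNS} (see also \cite{BGS}).

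\begin{lem}\label{billiard}
If $m\ge2$ and $s_1=\pm s_m$, then $S(s_1,\dots,s_m)$ has a Hamilton cycle that
contains all but one edge of row~$m$.
\end{lem}

\begin{proof}
Delete an edge of row~$1$, leaving a path whose ends are $s_1$ columns apart.
For $i=2,\dots,m-1$, extend both ends by rungs into row~$i$, and move each
forward until just before the vertex where the other entered. This covers
row~$i$ and shifts the pair of end columns by~$-s_i$, so they are still $s_1$
apart. The ends therefore enter row~$m$ at adjacent vertices, and we join them
the long way around.
\end{proof}

When consecutive rows have steps $s=s_i$ and $t=s_{i+1}$ with $t\ne\pm s$, the
four columns $j$, $j+s$, $j+t$, $j+s+t$ are distinct. They carry an $8$-cycle
in which four rungs alternate with two edges from each of the two rows. To
\emph{switch} is to replace these four row edges by the four rungs.

\begin{defn}
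Let $F$ be a $2$-factor of the first $i$ rows, let $t=s_{i+1}\ne\pm s_i$, and
suppose $e$ and $f=e+t$ are edges of~$F$ in row~$i$. We \emph{attach row $i+1$
at $e$ and~$f$} by adding that row to~$F$ and switching along the $8$-cycle
just described that contains $e$ and~$f$. The result is a $2$-factor of the
first $i+1$ rows. It meets row $i+1$ in two paths, called its \emph{arcs}. We
say that a $2$-factor has
\begin{itemize}
\item \emph{type 1} if it is one cycle, which traverses all its edges in the
 last row in the same direction;
\item \emph{type 2} if it consists of two cycles, each containing one arc;
\item \emph{type 3} if it is one cycle, which traverses the two arcs in
 opposite directions.
\end{itemize}
\end{defn}

\begin{lem}\label{attach}
Attaching a row to $F$ at $e$ and $f$ gives a $2$-factor of
\begin{enumerate}
\item type 2, if $F$ is one cycle that traverses $e$ and $f$ in the same
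 direction;
\item type 3, if $F$ consists of two cycles, one through $e$ and the other
 through~$f$;
\item type 1, if $F$ is one cycle that traverses $e$ and $f$ in opposite
 directions.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ run from column $j$ to column $j+s$. One new arc runs forward from
column $j+t$ to $j+s$, and the other from $j+s+t$ to~$j$. With their rungs,
they form a path $P$ from $f^-$ to~$e^+$ and a path $Q$ from $f^+$ to~$e^-$.
Use dots for the two paths of $F-e-f$. In the three cases, the new cycles are
\begin{enumerate}
\item $f^-\,P\,e^+\cdots f^-$ \ and \ $f^+\,Q\,e^-\cdots f^+$;
\item $f^-\,P\,e^+\cdots e^-\,Q^{-1}f^+\cdots f^-$;
\item $f^-\,P\,e^+\cdots f^+\,Q\,e^-\cdots f^-$. \qedhere
\end{enumerate}
\end{proof}

\begin{lem}\label{choice}
Suppose row $i$ has just been attached, and $t\ne\pm s_i$ is a unit. Then some
pair of edges $e$, $e+t$ lie on different arcs. If also $t\ne\pm s_{i-1}$, then
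some pair $e$, $e+t$ lie on the same arc.
\end{lem}

\begin{proof}
Rescale the columns so that $s_i=1$, and number each edge of row~$i$ by the
column of its tail. Choose $a\equiv\pm s_{i-1}$ and $b\equiv\pm t$ with
$2\le a,b\le(n-1)/2$. After a translation, the missing edges are $0$ and~$a$,
so the arcs consist of the edges $1,\dots,a-1$ and $a+1,\dots,n-1$. The edges
$a-1$ and $a-1+b$ lie on different arcs. If $a\ne b$, then $a+b\le n-2$, so
$a+1$ and $a+1+b$ both lie on the second arc.
\end{proof}

We come to the main result of the section. It should be compared with
\cite[Thms.~3.7 and~3.9]{AlspachLifting}.

\begin{prop}\label{many}
If $m\ge3$, then any sequence $s_1,\dots,s_m$ of units of~$\Z_n$ has a cyclic
shift whose stack is hamiltonian.
\end{prop}

\begin{proof}
If two cyclically consecutive terms agree up to sign, shift them to the last
and first places and apply Lemma~\ref{billiard}. So assume that no two do.

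Let $F_1$ be row~$1$, and attach row~$2$ anywhere to get~$F_2$. For $i\ge2$,
obtain $F_{i+1}$ from $F_i$ by attaching row $i+1$ at edges on different arcs
(see Lemma~\ref{choice}). By Lemma~\ref{attach}, the types of $F_1,F_2,\dots$
are $1,2,3,1,2,3,\dots$. Hence $F_m$ is a Hamilton cycle unless
$m\equiv2\pmod3$.

In that case $m\ge5$, and it is enough to find an $F_4$ of type~2: continuing
from it as before makes $F_5,F_8,\dots$ of type~3. By Lemma~\ref{attach}(1), we
need only a Hamilton cycle of the first three rows that traverses two edges
$e$, $e+s_4$ of row~$3$ in the same direction. If $s_2\ne\pm s_4$, take $F_3$
and two edges on the same arc. If $s_2=\pm s_4$, shift the sequence by one
place so that $s_1=\pm s_3$, and take the cycle given by
Lemma~\ref{billiard}. It runs through row~$3$ in one direction, and its one
missing edge spoils only two of the $n$ pairs $e$, $e+s_4$.
\end{proof}

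The stack $S(1,k)$ is a generalized Petersen graph, so the next lemma is
contained in a theorem of K.~Bannai \cite{Bannai}. We prove it directly. The
construction was suggested by a Hamilton cycle with twelve rungs, found for
certain graphs with $k^2=1$ by F.~Lehner, F.~Maghsoudi, and B.~Miraftab
\cite[\S3]{LMM}, who also switch along these $8$-cycles.

\begin{lem}\label{two}
If $n>5$ is an odd prime power and $k^2=-1$ in~$\Z_n$, then $S(1,k)$ is
hamiltonian.
\end{lem}

\begin{proof}
We may assume $0<k<n/2$. Write $u_j=(1,j)$ and $v_j=(2,j)$. If $n\le25$, then
$(n,k)$ is $(13,5)$, $(17,4)$, or $(25,7)$. In the first two cases, the path
below and its image under $j\mapsto-j$ form a Hamilton cycle:
\begin{align*}
n=13:&\quad u_0\,u_1\,v_1\,v_{-4}\,u_{-4}\,u_{-5}\,u_{-6}\,v_{-6}\,v_2\,u_2\,
 u_3\,v_3\,v_{-5}\,v_0,\\
n=17:&\quad u_0\,u_1\,v_1\,v_{-3}\,v_{-7}\,u_{-7}\,u_{-8}\,v_{-8}\,v_5\,u_5\,
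 u_6\,v_6\,v_2\,u_2\,u_3\,u_4\,v_4\,v_0.
\end{align*}

Now let $n\ge25$. Let the point $(x,y)$, written $xy$ in subscripts, stand for
the residue $x+ky$, and consider the eighteen points marked here:
\[
\begin{array}{r|ccccc}
y=3&c&c&d&d&\\
2&c&c&d&d&\\
1&a&a&\bullet&b&b\\
0&a&a&\bullet&b&b\\ \hline
x=&0&1&2&3&4
\end{array}
\]
Their residues are distinct. For $n=25$ they are $0$--$4$, $7$--$11$,
$14$--$17$, and $21$--$24$. For $n>25$, note that $x+ky\equiv0$ implies
$n\mid x^2+y^2$, whereas the difference $(x,y)$ of two marked points has
$0<x^2+y^2\le25$.

Start with the union of the two rows, and switch at each of the four squares
$a,b,c,d$. We claim that the resulting $2$-factor is a single cycle.

The horizontal line $y$ of the diagram is a segment of the $u$-row, say from
$L_y$ on the left to $R_y$ on the right. The vertical line $x$ is a segment of
the $v$-row, say from $B_x$ at the bottom to $T_x$ at the top. The switches
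turn these nine segments into the following nine paths, named by their ends:
\[
\begin{array}{lll}
L_0B_0=u_{00}v_{00}, & R_0B_4=u_{40}v_{40}, &
 B_1B_3=v_{10}u_{10}u_{20}u_{30}v_{30},\\
L_3T_0=u_{03}v_{03}, & R_1T_4=u_{41}v_{41}, &
 L_1L_2=u_{01}v_{01}v_{02}u_{02},\\
R_3T_3=u_{33}v_{33}, & & T_1T_2=v_{13}u_{13}u_{23}v_{23},\\
\multicolumn{3}{l}{B_2R_2=v_{20}v_{21}v_{22}u_{22}u_{12}v_{12}v_{11}u_{11}
 u_{21}u_{31}v_{31}v_{32}u_{32}.}
\end{array}
\]
The rest of each row is unchanged. Order $0,1,2,3,4$ cyclically according to
the positions of $0,k,2k,3k,4k$ modulo~$n$. Since $L_y$ is $ky$ steps along the
$u$-row, that row joins $R_y$ to $L_{y'}$, where $y'$ follows $y$ in this order
(ignoring~$4$). Since $k^{-1}=-k$, the vertex $B_x$ is $-kx$ steps along the
$v$-row, so that row joins $T_x$ to $B_{x'}$, where $x'$ precedes~$x$. There are
three possible orders, and in each the nine paths link up into one cycle:
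\[
\begin{array}{c|c|l}
k/n\text{ in}&\text{order}&\text{cycle}\\ \hline
(0,1/4)&0\,1\,2\,3\,4&
 L_0B_0,\ T_1T_2,\ B_1B_3,\ T_4R_1,\ L_2L_1,\ R_0B_4,\ T_0L_3,\ R_2B_2,\ T_3R_3\\
(1/4,1/3)&0\,4\,1\,2\,3&
 L_0B_0,\ T_4R_1,\ L_2L_1,\ R_0B_4,\ T_1T_2,\ B_1B_3,\ T_0L_3,\ R_2B_2,\ T_3R_3\\
(1/3,1/2)&0\,3\,1\,4\,2&
 L_0B_0,\ T_3R_3,\ L_1L_2,\ R_1T_4,\ B_1B_3,\ T_1T_2,\ B_4R_0,\ L_3T_0,\ B_2R_2
\end{array}
\]
The values $k/n=1/4$ and $k/n=1/3$ do not occur, because $k$ is a unit.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We return to Assumption~\ref{basic}. The theorem follows at once from the two
propositions below. The choice of~$H$ in the first, and the use of a stabilizer
to produce a second neighbor, come from \cite{DGMW}, where the technique is
traced to Alspach, Durnberger, and Parsons \cite{AlspachPower,ADP,AP}.

\begin{prop}\label{reduce}
If $X$ is not hamiltonian, then $p$ is odd, and some vertex $x$ is adjacent to
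$\rho x$ for a generator $\rho$ of~$G'$.
\end{prop}

\begin{proof}
Let $H$ be the smallest subgroup of~$G'$ for which $HG_x$ is independent
of~$x$. Then $X/H$ is a Cayley graph on a quotient of~$G$, so by
Theorem~\ref{KWthm} it is hamiltonian if it has at least three vertices. In
particular $H$ is nontrivial. Thus $H^p\ne H$, and the groups $K_x=H^pG_x$ are
not all equal. Call an edge $xy$ of~$X$ \emph{twisted} if $K_x\ne K_y$. We claim
that
\begin{equation}\label{star}
\text{if $xy$ is twisted, then $X/H$ has no Hamilton path from $Hy$ to $Hx$.}
\end{equation}
Indeed, $K_x$ and $K_y$ have the same order and both contain~$H^p$, so there is
some $g\in G_x\setminus K_y$. Then $gy$ is a neighbor of~$x$ outside $H^py$. It
lies in~$Hy$, because $g\in HG_x=HG_y$. So \eqref{star} follows from
Lemma~\ref{lift}.

Suppose $H\ne G'$. Then $X/H$ has more than one vertex, so it is $K_2$ or is
hamiltonian. Lift its single edge, or a Hamilton cycle with one edge removed,
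to a path $x_1,\dots,x_r$ in~$X$. By \eqref{star}, no edge of this path is
twisted, so all $K_{x_i}$ equal one group~$K$. Every vertex of~$X$ has the form
$hx_i$ with $h\in H$. In particular, if $\rho$ generates~$G'$, then
$h^{-1}\rho x_1=x_i$ for some $h$ and~$i$, so $h^{-1}\rho$ normalizes~$K$
by~\eqref{conj}. But $h^{-1}\rho$ also generates~$G'$, since $H\le(G')^p$.
Hence $H$ normalizes~$K$, and \eqref{conj} gives $K_x=K$ for every vertex~$x$,
a contradiction.

So $H=G'$. As $X$ is connected, it has a twisted edge~$xy$. By \eqref{star} and
Lemma~\ref{abelian}, its ends lie in the same $G'$-orbit, say $y=\rho x$ with
$\rho\in G'$. By~\eqref{conj}, $\rho$ does not normalize~$K_x$, so its image in
$G/H^p$ is not central. In particular $\rho\notin H^p$, so $\rho$
generates~$G'$. Also $p\ne2$, since a normal subgroup $G'/H^p$ of order two
would be central.
\end{proof}

\begin{prop}\label{rows}
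If $p$ is odd, and some vertex $x$ is adjacent to $\rho x$ for a generator
$\rho$ of~$G'$, then $X$ is hamiltonian or is the Petersen graph.
\end{prop}

\begin{proof}
Let $n=|G'|$, and let $m$ be the number of $G'$-orbits. Call a unit $s$
of~$\Z_n$ a \emph{step} of an orbit~$O$ if $y$ is adjacent to $\rho^sy$ for
one, and hence every, $y\in O$. If $s$ is a step of~$O$ and
$g\rho g^{-1}=\rho^k$, then $ks$ is a step of~$gO$. Since $G'x$ has step~$1$,
every orbit has a step. If $y_1,\dots,y_m$ is a lift of a Hamilton path of
$X/G'$, and $s_i$ is a step of $G'y_i$, then $(i,j)\mapsto\rho^jy_i$ embeds
$S(s_1,\dots,s_m)$ as a spanning subgraph of~$X$.

If $m=1$, this subgraph is a Hamilton cycle. If $m\ge3$, then $X/G'$ has a
Hamilton cycle by Lemma~\ref{abelian}. Choose a step for each orbit, and list
these steps in the order of the cycle. The cycle can be cut at any edge, so $X$
contains the stack of every cyclic shift of the list, and
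Proposition~\ref{many} applies.

Finally, let $m=2$. Choose $g\in G$ that interchanges the two orbits, and write
$g\rho g^{-1}=\rho^k$. Then $O=G'x$ has steps $1$ and~$k^2$, and $gO$ has
step~$k$.

If $k^2=1$, then $k=\pm1$, because $n$ is an odd prime power. So
Lemma~\ref{billiard} applies.

If $k^2\ne\pm1$, attach the second row of $S(k,1)$ to the first, obtaining a
$2$-factor of type~2. By Lemma~\ref{choice}, there are edges $e$ and $f=e+k^2$
in~$O$, one on each of its two cycles. Since $k^2$ is a step of~$O$, we may
replace $e$ and $f$ by $e^-f^-$ and $e^+f^+$. This gives a Hamilton cycle.

If $k^2=-1$, then Lemma~\ref{two} applies unless $n=5$. In that case $X$ is
spanned by the Petersen graph $S(1,2)$. Suppose $X$ has a further edge. If it
lies within an orbit, then the two orbits have a common step, and
Lemma~\ref{billiard} applies. Otherwise some vertex has two neighbors in the
other orbit, and Lemma~\ref{lift} applies with $H=G'$.
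\end{proof}

\end{document}
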